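\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Divergence of the Friedrichs expansion for water waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Shallow water theory rests on the Friedrichs expansion, the formal power series in the aspect ratio $\delta$ for solutions to the water wave problem. For two-dimensional flows over a flat bottom, we prove that this series diverges for every real analytic initial datum with bounded $C^1$ norm and depth bounded below, except for uniform flows. Its coefficients grow factorially at almost every point of space-time. The cause is that the leading order wave breaks at some future or past time. We also prove the matching upper bound up to the breaking time, and we show for periodic data that a suitable truncation approximates the exact solution with an error $e^{-c/\delta}$.
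\end{abstract}

%------------------------------------------------------------------------------
\section{Introduction}

This paper deals with long gravity waves on a two-dimensional layer of water lying on a flat bottom. The fluid is ideal and homogeneous, and the flow is irrotational. We measure the horizontal coordinate $x$ in units of a typical wavelength and the vertical coordinate $z$ in units of the mean depth, and write $\delta$ for the ratio of the depth to the wavelength. At time $t$ the water occupies the region $-1<z<\eta(x,t)$, and the scaled velocity potential $\Phi$ obeys
\begin{equation}\label{WW}
\begin{cases}
\partial_x^2\Phi+\delta^{-2}\partial_z^2\Phi=0 & \mbox{for } -1<z<\eta,\\
\partial_z\Phi=0 & \mbox{on } z=-1,\\
\partial_t\eta+\partial_x\Phi\,\partial_x\eta-\delta^{-2}\partial_z\Phi=0 & \mbox{on } z=\eta,\\
\partial_t\Phi+\frac12\bigl((\partial_x\Phi)^2+\delta^{-2}(\partial_z\Phi)^2\bigr)+\eta=0 & \mbox{on } z=\eta.
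\end{cases}
\end{equation}
Initial data are prescribed for $\eta$ and $\phi=\Phi|_{z=\eta}$, the canonical variables of V.~E.~Zakharov~\cite{Zakharov}. Let $H=1+\eta$ be the depth, $q=\int_{-1}^\eta\partial_x\Phi\,{\rm d}z$ the discharge, and $(u,w)$ the value of $(\partial_x\Phi,\delta^{-1}\partial_z\Phi)$ on the surface. With $v=\partial_x\phi$ and $D=\delta\partial_x$, the surface conditions give the conservation laws $\partial_tH+\partial_xq=0$ and $\partial_tv+\partial_xB=0$, where
\begin{equation}\label{vB}
v=u+wDH,\qquad B=H+\tfrac12v^2-\tfrac12w^2\bigl(1+(DH)^2\bigr).
\end{equation}

The classical Taylor expansion of $\Phi$ about the bottom expresses these quantities through $H$ and the bottom velocity $f=\partial_x\Phi|_{z=-1}$:
\begin{equation}\label{uwq}
\begin{gathered}
u=\sum_{j\ge0}\frac{(-1)^jH^{2j}}{(2j)!}D^{2j}f,\qquad
w=-\sum_{j\ge0}\frac{(-1)^jH^{2j+1}}{(2j+1)!}D^{2j+1}f,\\
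q=\sum_{j\ge0}\frac{(-1)^jH^{2j+1}}{(2j+1)!}D^{2j}f.
\end{gathered}
\end{equation}
We put $U=(H,f)^{\rm T}$, $\cE(U)=(H,v)^{\rm T}$, and $\cF(U)=(q,B)^{\rm T}$. The initial value problem becomes
\begin{equation}\label{formal}
\partial_t\cE(U)+\partial_x\cF(U)=0,\qquad \cE(U)|_{t=0}=(H^{\rm in},v^{\rm in})^{\rm T}.
\end{equation}
K.~O.~Friedrichs~\cite{Friedrichs} proposed in 1948 to solve the water wave problem by a power series in the shallowness; see also J.~J.~Stoker~\cite{Stoker}. In our notation his expansion is the formal solution
\begin{equation}\label{series}
U=\sum_{n\ge0}\delta^nU_n(x,t),\qquad \eta=\sum_{n\ge0}\delta^n\eta_n(x,t)
\end{equation}
to~\eqref{formal}. The leading term solves the Saint-Venant equations
\begin{equation}\label{SV}
\partial_tU_0+\partial_xF(U_0)=0,\qquad F(U)=\bigl(Hf,\;H+\tfrac12f^2\bigr)^{\rm T},
\end{equation}
and each further term solves a linearization of~\eqref{SV} with a source made of the preceding terms.

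The leading term was justified for analytic data by L.~V.~Ovsjannikov~\cite{Ovsjannikov} and by T.~Kano and T.~Nishida~\cite{KN79}. T.~Kano and T.~Nishida~\cite{KN84} and T.~Kano~\cite{Kano} went on to prove that~\eqref{series} is an asymptotic expansion of the exact solution for a short time. The theory in Sobolev spaces is due to T.~Iguchi~\cite{Iguchi09} and to B.~Alvarez-Samaniego and D.~Lannes~\cite{ASL}. Models of arbitrarily high order are now available. Y.~Matsuno~\cite{Matsuno} derived extended Green--Naghdi equations of every order. T.~Iguchi~\cite{Iguchi18} proved that the Isobe--Kakinuma model with $N+1$ vertical modes has precision $O(\delta^{4N+2})$ over a flat bottom, and V.~Duch\^ene and T.~Iguchi~\cite{DI} obtained the same precision for its Hamiltonian. In all of these results the order is fixed while $\delta$ tends to zero. They do not tell whether~\eqref{series} ever converges, nor what accuracy it can reach for a given $\delta$.

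The purpose of this paper is to answer the first question and to give an exponentially small bound for the second. For every non-constant real analytic datum with bounded $C^1$ norm and depth bounded below, we prove that
\[
0<\limsup_{n\to\infty}\Bigl(\frac{|\eta_n(x,t)|}{n!}\Bigr)^{1/n}<\infty
\]
at almost every point in the lifespan of the Saint-Venant solution (Theorems~\ref{th:Gevrey} and~\ref{th:div}). No genericity is assumed, and the datum may be entire and arbitrarily small. We then show for periodic data that truncation at an order proportional to $1/\delta$ leaves an error $e^{-c/\delta}$ (Theorem~\ref{th:exp}). Variable bottoms and two horizontal dimensions are not treated here.

The divergence comes from wave breaking. If the coefficients grew less than factorially on a set of positive measure, the same would hold near a fold of the Saint-Venant solution. We show that this is incompatible with the first Painlev\'e equation, which governs the series at the fold. That singularities of the leading term should force factorial growth is a familiar principle of formal asymptotics; see S.~J.~Chapman, J.~R.~King, and K.~L.~Adams~\cite{CKA}. The role of Painlev\'e equations at gradient catastrophes is also well known; see B.~Dubrovin, T.~Grava, and C.~Klein~\cite{DGK}. The main work here is to control the approach to the fold uniformly in the order $n$. Our upper bound is close in spirit to the work of P.~G\'erard~\cite{Gerard} on the semiclassical nonlinear Schr\"odinger equation.

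%------------------------------------------------------------------------------
\section{Preliminaries}

Let $g=\sum_n\delta^ng_n$ be a formal series whose coefficients are holomorphic in a common open set. We say that $g$ is {\em Gevrey} if on each compact subset we have $|g_n|\le M^{n+1}n!$ for some $M$. We say that $g$ is {\em sub-Gevrey} if on each compact subset we have $|g_n|\le C_\ve\ve^nn!$ for every $\ve>0$. Throughout the paper we assume the following.
\begin{itemize}
\item[(A)] The data $H^{\rm in}$ and $v^{\rm in}$ are formal series in $\delta$ with real-valued coefficients, and are Gevrey in a complex neighborhood of $\R$. The leading terms $H_0^{\rm in}$ and $v_0^{\rm in}$ are bounded on $\R$ together with their first derivatives, and $\inf H_0^{\rm in}>0$.
\end{itemize}
The classical case is that of real analytic data independent of $\delta$. We denote by $I$ the maximal open time interval containing $0$ on which~\eqref{SV} has a solution with positive depth and bounded $C^1$ norm, locally uniformly in time. The coefficients $U_n$ are uniquely determined on $\R\times I$.

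We will use norms of Nagumo type, as in~\cite{CRSS}. Given an open set $\Omega$ in $\C$ or $\C^2$, a function $d:\Omega\to(0,\infty)$, a number $R>0$, and an integer $k\ge1$, we put
\[
|\varphi|_n=\sup_\Omega d^n|\varphi|,\qquad
\|g\|_{R,k}=\sum_{n\ge0}\frac{R^n}{(k)_n}|g_n|_n,\qquad (k)_n=k(k+1)\cdots(k+n-1).
\]
For vectors we add the norms of the components. The sum restricted to $n\le N$ is denoted by $\|g\|_{R,k}^{(N)}$.

\begin{lemma}\label{lem:norm}
We have $\|g\tilde g\|_{R,k}\le\|g\|_{R,k}\|\tilde g\|_{R,k}$ and
\begin{equation}\label{tame}
\|g\tilde g\|_{R,1}\le\tfrac32\bigl(\|g\|_{R,1}\|\tilde g\|_{R/3,1}+\|g\|_{R/3,1}\|\tilde g\|_{R,1}\bigr).
\end{equation}
If $d$, extended by zero, is $L$-Lipschitz in a coordinate $\zeta$, then
\begin{equation}\label{Nagumo}
|\partial_\zeta\varphi|_{n+1}\le eL(n+1)|\varphi|_n,\qquad \|\delta\partial_\zeta g\|_{R,k}\le eLR\|g\|_{R,k}.
\end{equation}
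The same inequalities hold for the restricted sums.
\end{lemma}

\begin{proof}[{\bf Proof}]
The first inequality follows from $(k)_i(k)_j\le(k)_{i+j}$, and~\eqref{tame} from $\binom nj\ge\binom{2j}j\ge\frac233^j$ for $j\le n/2$. For~\eqref{Nagumo} we apply Cauchy's inequality on a disc of radius $d/(L(n+1))$ and use $(1+1/n)^n\le e$.
\end{proof}

We write $\cE(U)=U+\cE^{\rm r}(U)$ and $\cF(U)=F(U)+\cF^{\rm r}(U)$. Each term of the remainders contains $D$ at least twice, so their coefficients of order $n$ involve only $U_0,\ldots,U_{n-2}$. If $\|U\|\le M$ in one of the above norms and $D$ has operator norm at most $\theta\le1$, then \eqref{vB}--\eqref{uwq} give
\begin{equation}\label{rem}
\|\cE^{\rm r}(U)\|+\|\cF^{\rm r}(U)\|\le C_M\theta^2.
\end{equation}
In particular, $\cE(U)$ and $\cF(U)$ are Gevrey wherever $U$ is. We also note that
\[
F(U_0+W)=F(U_0)+F'(U_0)W+Q(W),\qquad Q(W)=\bigl(W^{(1)}W^{(2)},\tfrac12(W^{(2)})^2\bigr)^{\rm T},
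\]
where superscripts denote components.

The next lemma propagates slow growth of the coefficients. Potential theory was applied to divergence problems in a similar way by R.~P\'erez-Marco~\cite{PM}.

\begin{lemma}\label{lem:psh}
Let $g$ be Gevrey in a connected open set $\Omega\subset\C^2$. Suppose that $(|g_n|/n!)^{1/n}\to0$ at every point of a subset of $\Omega\cap\R^2$ of positive Lebesgue measure. Then $g$ is sub-Gevrey in $\Omega$.
\end{lemma}

\begin{proof}[{\bf Proof}]
The functions $\psi_n=n^{-1}\log(|g_n|/n!)$ are plurisubharmonic, the constant $-\infty$ being allowed, and locally uniformly bounded above. Hence $\psi=\limsup\psi_n$ has a plurisubharmonic upper regularization $\psi^*$, and $\psi=\psi^*$ outside a pluripolar set by the theorem of E.~Bedford and B.~A.~Taylor~\cite{BT}; see also~\cite{Klimek}. A pluripolar set meets $\R^2$ in a null set, so $\psi^*\equiv-\infty$. By Hartogs' lemma $\psi_n\to-\infty$ locally uniformly.
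\end{proof}

We now recall characteristic coordinates for~\eqref{SV}; see~\cite{CF}. Let $r=v_0^{\rm in}+2\sqrt{H_0^{\rm in}}$ and $s=v_0^{\rm in}-2\sqrt{H_0^{\rm in}}$ be the initial Riemann invariants, and let $c=\sqrt{H_0}$. We label by $(a,b)$ the point where the characteristic of speed $f_0+c$ issued from $x=a$ meets the characteristic of speed $f_0-c$ issued from $x=b$. Then
\[
f_0=\frac{r(a)+s(b)}2,\quad c=\frac{r(a)-s(b)}4,\quad \partial_bx=(f_0+c)\partial_bt,\quad \partial_ax=(f_0-c)\partial_at,
\]
and $(x,t)=(a,0)$ on the diagonal $a=b$. The functions $J=-\partial_at$ and $K=\partial_bt$ solve the linear problem
\begin{equation}\label{JK}
\partial_b(c^{3/2}J)=\tfrac38c^{1/2}r'(a)K,\qquad \partial_a(c^{3/2}K)=-\tfrac38c^{1/2}s'(b)J,
\end{equation}
with $J=K=1/(2c)$ on the diagonal. Where $JK\ne0$, the map $(a,b)\mapsto(x,t)$ is locally invertible and
\begin{equation}\label{fields}
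\partial_x=\frac{\partial_a}{2cJ}+\frac{\partial_b}{2cK},\qquad
\partial_t+(f_0+c)\partial_x=\frac{\partial_b}K,\qquad
\partial_t+(f_0-c)\partial_x=-\frac{\partial_a}J.
\end{equation}

For $P=(a,b)\in\R^2$, let $\Delta(P)$ be the closed triangle with vertices $P$, $(a,a)$, and $(b,b)$. Let $\cV$ be the connected open set of those $P$ for which $c>0$ on $\Delta(P)$. The $\ve$-neighborhood $\Delta_\ve(P)$ of $\Delta(P)$ in $\C^2$, taken in the maximum norm, contains with each point $(a,b)$ the segments from that point to $(a,a)$ and to $(b,b)$. We call them the {\em characteristic segments}. Picard iteration along them shows that, for $P\in\cV$ and small $\ve$, the functions $J,K,x,t$ are holomorphic in $\Delta_\ve(P)$. Every point of $\R\times I$ corresponds to some $P\in\cV$ with $J,K>0$ on $\Delta(P)$.

The following lemma provides a nondegenerate fold on the boundary of the maximal development of the data. Its first step is the blow-up argument of P.~D.~Lax~\cite{Lax}, combined with a lower bound on the depth as in~\cite{CPZ}. We will use the symmetries
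\begin{equation}\label{sym}
(x,t,H,f)\mapsto(-x,t,H,-f),\qquad (x,t,H,f)\mapsto(-x,-t,H,f)
\end{equation}
of~\eqref{formal}. The first one exchanges the two characteristic families, and hence $J$ and $K$.

\begin{lemma}\label{lem:fold}
Suppose that $(H_0^{\rm in},v_0^{\rm in})$ is not constant. Up to the symmetries~\eqref{sym}, there exists $P=(a,b)\in\cV$ with $a<b$ such that $K>0$ on $\Delta(P)$, $J>0$ on $\Delta(P)\setminus\{P\}$, and
\[
J(P)=0,\qquad \partial_aJ(P)>0,\qquad \partial_bJ(P)<0,\qquad r'(a)<0.
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\Sigma$ be the zero set of $JK$ in $\cV\cap\{a\le b\}$. We first show that $\Sigma$ is not empty. We may assume that $r$ is not constant. Since $\sup r>\sup s$ and $r$ is analytic, there is $a_0$ with $r(a_0)>\sup s$ and $r'(a_0)\ne0$. By the second symmetry we may assume $r'(a_0)<0$. Suppose that $\Sigma$ is empty, so that $J,K>0$, and let $b_1=\sup\{b\,;(a_0,b)\in\cV\}$. On the line $a=a_0$ the function $c$ is bounded below, and~\eqref{JK} gives $0<c^{3/2}J\le C-C^{-1}t$. Thus $t$ is bounded there, and by monotonicity on all the triangles $\Delta(a_0,b)$ with $a_0\le b<b_1$. The characteristic speeds are bounded, so $b-a_0\le Ct$ and $b_1<\infty$. Where $s'(b)>0$, the second equation in~\eqref{JK} gives $c^{3/2}K\ge\frac12c(b,b)^{1/2}$. Hence, whatever the sign of $s'(b)$,
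\[
\partial_b(c^{-1/2})=\tfrac18c^{-3/2}s'(b)\le CK=C\partial_bt.
\]
Therefore $c$ has a uniform positive lower bound on these triangles. Then $(a_0,b_1)\in\cV$, which contradicts the definition of $b_1$.

Next, the set $\{J=K=0\}$ is discrete in $\cV$. Otherwise, being real analytic, it would contain an analytic arc. If the arc lay on a line parallel to an axis, $J$ would vanish along this line up to the diagonal. If not, the arc would be somewhere non-characteristic for~\eqref{JK}, and uniqueness in the Cauchy--Kowalevski theorem would give $J\equiv0$. Both are impossible.

We call $P_0\in\Sigma$ {\em minimal} if $\Delta(P_0)\cap\Sigma=\{P_0\}$. Minimizing $b-a$, we find a minimal point in the triangle of any point of $\Sigma$. If $P_0=(a_0,b_0)$ is now any minimal point with $J(P_0)=0$, then $r'(a_0)<0$ by~\eqref{JK}. We claim that $\Sigma$ accumulates at $P_0$ from the quadrant $\{a>a_0,\,b>b_0\}$. If not, $J$ and $K$ are positive in this quadrant near $P_0$, because they are positive on its side $b=b_0$. On the side $a=a_0$ the function $c^{3/2}J$ is then nonnegative and nonincreasing, and starts from zero. It thus vanishes on a segment, and by analyticity up to the diagonal, which is false. So there are points $P_j\in\Sigma$ in the quadrant tending to $P_0$. Minimal points chosen in $\Delta(P_j)$ differ from $P_0$ and, by compactness, tend to $P_0$. By the preceding paragraph there is consequently a minimal point at which only one of $J$ and $K$ vanishes.

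We call this point $P_0=(a_0,b_0)$ again, and assume by symmetry that $J(P_0)=0<K(P_0)$. Then $r'(a_0)<0$ and $\partial_bJ(P_0)<0$, so $\Sigma$ is an analytic graph $b=\theta(a)$ near $P_0$. For $a$ slightly larger than $a_0$ we have $J(a,b_0)>0$, hence $\theta(a)>b_0$, and by analyticity $\theta'(a)>0$. For such $a$ the point $P=(a,\theta(a))$ is minimal and $\partial_aJ(P)=-\theta'(a)\partial_bJ(P)>0$.
\end{proof}

%------------------------------------------------------------------------------
\section{Gevrey estimates}

We estimate the coefficients in characteristic coordinates. This covers the whole interval $I$, as well as a complex region adjacent to the fold.

\begin{lemma}\label{lem:Gevrey}
Let $P\in\cV$ be such that $J,K>0$ on $\Delta(P)$, or let $P$ be as in Lemma~\ref{lem:fold}. For small $\ve>0$, the problem~\eqref{formal}, written in the variables $(a,b)$, has a Gevrey formal solution in a connected open set $\Omega_0$ containing $\Delta_{\ve/2}(P)\cap\{\re J>0\}$.
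\end{lemma}

\begin{proof}[{\bf Proof}]
We take $\ve$ so small that the data and $J,K,x,t$ are holomorphic in $\Delta_{2\ve}(P)$, with $cK\ne0$. We choose $\ve'>0$ with $\ve'|a-b|\le\ve/2$ on $\Delta_\ve(P)$, and define there
\[
d_0=\min\bigl\{\ve-{\rm dist}\bigl((a,b),\Delta(P)\bigr)-\ve'|a-b|,\ \re J\bigr\},\qquad \Omega_0=\{d_0>0\}.
\]
Let us follow a characteristic segment towards the diagonal at unit speed. The distance to $\Delta(P)$ is convex along the segment and smallest at its end, so it does not increase. The first entry of the minimum thus increases at a rate at least $\ve'$. For small $\ve$ the second entry can be the smaller one only when $P$ is a fold, and only near $P$. There it also increases at a positive rate, because $a<b$ and $\partial_aJ>0>\partial_bJ$ at $P$. Hence $d_0$ increases at a rate at least $c_0>0$. In particular $\Omega_0$ contains the characteristic segments of its points, and it is connected.

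We fix a small $\sigma>0$ and use the norms defined by $d=d_0-\sigma$ on $\Omega=\{d>0\}$, where the coefficients in~\eqref{fields} are bounded. Put $W=U-U_0$ and $Z=\cE(U)-U_0=W+\cE^{\rm r}(U)$. Then~\eqref{formal} reads
\[
\partial_tZ+\partial_x\bigl(F'(U_0)Z\bigr)=-\partial_xS,\qquad S=Q(W)+\cF^{\rm r}(U)-F'(U_0)\cE^{\rm r}(U),
\]
with given values $Z^{\rm in}$ on the diagonal. The coefficient $S_n$ involves only $W_j$ with $j<n$. Let $\zeta^\pm=Z_n^{(1)}\pm cZ_n^{(2)}$, where $n\ge1$. By~\eqref{fields}, $\partial_b\zeta^+$ and $\partial_a\zeta^-$ are linear combinations of $\zeta^+$, $\zeta^-$, and $\partial_xS_n$, with bounded holomorphic coefficients independent of $n$. We integrate these equations along the characteristic segments. By~\eqref{Nagumo}, the source contributes at most
\[
C(n+1)|S_n|_n\int_0^\infty(d+c_0\tau)^{-n-1}\,{\rm d}\tau\le C|S_n|_nd^{-n}.
\]
Since $d$ increases along the segments, the $j$-th term of the Picard series carries a further factor $(C|a-b|)^j/j!$. We obtain a holomorphic solution with $|Z_n|_n\le C(|S_n|_n+|Z_n^{\rm in}|_n)$, where $C$ is independent of $n$.

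By (A) we have $\|Z^{\rm in}\|_{R,1}\le CR$ for small $R$. Together with~\eqref{rem} this gives
\[
\|W\|_{R,1}^{(N)}\le C\bigl((\|W\|_{R,1}^{(N-1)})^2+R\bigr)\qquad\mbox{if}\quad\|W\|_{R,1}^{(N-1)}\le1.
\]
For small $R$, induction on $N$ yields $\|W\|_{R,1}\le2CR$. As $\sigma$ is arbitrary, $U$ is Gevrey in $\Omega_0$.
\end{proof}

The solution just constructed agrees with~\eqref{series} at real points, by uniqueness for linear hyperbolic systems. We have thus proved the main result of this section.

\begin{theorem}\label{th:Gevrey}
Assume {\rm(A)}. For each compact set $\cK\subset\R\times I$ there is a constant $M$ such that all the $U_n$ are holomorphic in a fixed complex neighborhood of $\cK$ and satisfy $|U_n|\le M^{n+1}n!$ there.
\end{theorem}

%------------------------------------------------------------------------------
\section{Divergence}

We come to the main result of the paper: the factorial in Theorem~\ref{th:Gevrey} is always attained.

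\begin{theorem}\label{th:div}
Assume {\rm(A)}, and suppose that $(H_0^{\rm in},v_0^{\rm in})$ is not constant. Then, for almost every $(x,t)\in\R\times I$,
\[
0<\limsup_{n\to\infty}\Bigl(\frac{|\eta_n(x,t)|}{n!}\Bigr)^{1/n}<\infty.
\]
At each such point the series $\sum_n\delta^n\eta_n(x,t)$ diverges for every $\delta\ne0$.
\end{theorem}

\begin{remark}
For data independent of $\delta$ the odd coefficients vanish, and the line $t=0$ belongs to the exceptional set. Since {\rm(A)} allows the data to depend on $\delta$, no convergent correction of the data can restore convergence.
\end{remark}

\begin{remark}
The theorem is not a local statement. The unbounded flow $H=1/(1+t)$, $f=x/(1+t)$ solves~\eqref{formal} exactly, with $U_n=0$ for all $n\ge1$.
\end{remark}

Only the lower bound remains to be proved. {\em For the rest of this section we suppose that it fails on a set of positive measure.} By Theorem~\ref{th:Gevrey} and Lemma~\ref{lem:psh}, applied along chains of balls, $H$ is then sub-Gevrey near every point of $\R\times I$. We take $P$ from Lemma~\ref{lem:fold} and $\Omega_0$ from Lemma~\ref{lem:Gevrey}. Since $\Omega_0$ meets the real diagonal, Lemma~\ref{lem:psh} shows that $H$ is sub-Gevrey in all of $\Omega_0$.

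We shift time so that $t(P)=0$. As $K(P)\ne0$, we can use $(a,t)$ as holomorphic coordinates near $P$. At fixed $t$ we have $\partial_ax=2cJ$ and $\partial_ab=J/K$, and $\partial_aJ>0$ at $P$. The fold $\{J=0\}$ is therefore a curve parametrized by $t$. We denote values on it by a bar, and put $X(t)=\bar x(t)$, so that $X'=\bar f+\bar c$. The function $y=x-X(t)$ is the square of a holomorphic function $\rho$ such that $\rho/J$ is holomorphic and positive at $P$. In the coordinates $(\rho,t)$,
\[
U_0=\bar U(t)+\rho Y_0(\rho,t),\qquad Y_0(0,t)=\alpha(t)(\bar c,1)^{\rm T},\qquad\alpha\ne0,
\]
with $Y_0$ holomorphic. Here we used that $r'(a)\ne0$ and that $\partial_ab=0$ on the fold. With $\rho=y^{1/2}$, the set
\[
\mathcal O=\{(y,t)\,;\ \re y>0,\ |y|<2\sigma,\ |t|<2\sigma\}
\]
lies in $\Omega_0$ for some $\sigma>0$. From now on $\partial_t$ is taken at fixed $y$, so that~\eqref{formal} becomes
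\begin{equation}\label{G}
\partial_t\cE(U)+\partial_yG=0,\qquad G=\cF(U)-X'\cE(U).
\end{equation}

The matrix $F'(U_0)-X'$ has determinant $-3\bar c\alpha\rho+O(\rho^2)$. Hence $A=\rho(F'(U_0)-X')^{-1}$ is holomorphic in $(\rho,t)$. We put $m=(-\bar H^3/6,\ \bar c\bar H^2/2)^{\rm T}$. On $\rho=0$ we find
\begin{equation}\label{A}
A=\frac1{3\bar c\alpha}\begin{pmatrix}\bar c\\1\end{pmatrix}\begin{pmatrix}1&\bar c\end{pmatrix},\qquad
Am=\kappa\begin{pmatrix}\bar c\\1\end{pmatrix},\qquad \kappa=\frac{\bar H^3}{9\bar c\alpha}\ne0.
\end{equation}
The natural variable near the fold is
\[
\chi=\tfrac45\lambda y^{5/4},\qquad\lambda=|\kappa(0)|^{-1/2}.
\]
Our assumption enters only through the following lemma, in which nothing is claimed about the constants as the compact set approaches the fold.

\begin{lemma}\label{lem:rough}
There is $\sigma_1>0$ such that, on each compact subset $\cK$ of $\{\re\chi>0,\ |\chi|<\sigma_1,\ |t|<\sigma\}$,
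\[
|U_n|+|G_n|\le C_\cK\,n!\,(4|\chi|)^{-n}\qquad\mbox{for all }n.
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
We integrate $\partial_y(q-X'H)=-\partial_tH$ from $y=\sigma$, where $q$ is Gevrey. Since $H$ is sub-Gevrey, we get $|q_n|\le CM_0^nn!$ on compact subsets of $\mathcal O\cap\{|t|\le\sigma\}$, with $M_0$ independent of the compact set.

For $(y,t)\in\cK$ we use the norms $\|\cdot\|_{R_0,k}$ on the disc $|y'-y|<|y|/4$, with $d=|y|/4-|y'-y|$. Since $|\arg y|<2\pi/5$ and $\cos(2\pi/5)>1/4$, these discs stay in a compact subset of $\mathcal O$. By~\eqref{uwq},
\[
f=\frac q{H_0}-\frac{H-H_0}{H_0}f-\frac1{H_0}\sum_{j\ge1}\frac{(-1)^jH^{2j+1}}{(2j+1)!}D^{2j}f.
\]
As $H$ is sub-Gevrey, $\|H-H_0\|_{R_0,k}\to0$ as $k\to\infty$, uniformly on $\cK$. We choose $R_0\le1/e$, depending only on bounds for $|H_0|^{\pm1}$, and then $k$, depending on $\cK$, so that the last two terms define an operator on $f$ of norm at most $1/2$. If $\sigma_1$ is so small that $R_0M_0|y|\le1$, then $\|q\|_{R_0,k}$ is bounded on $\cK$. Using restricted sums we deduce the same for $f$, and by~\eqref{rem} for $G$. At the center of the disc this gives
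\[
|U_n|+|G_n|\le C(k)_n(R_0|y|/4)^{-n}\le C_\cK\,n!\,(R_0|y|/8)^{-n}.
\]
Finally, $4|\chi|\le R_0|y|/8$ if $\sigma_1$ is small.
\end{proof}

We now rewrite~\eqref{G} in a form adapted to the fold. We put
\[
U=\bar U+y^{1/2}Y,\qquad V=Y-Y_0,\qquad\Gamma=G-G_0,
\]
and define $\cR_1$ and $\cR_2$ by
\[
G=F(U)-X'U+mD^2f+y^{3/2}\cR_1,\qquad\cE(U)=U+y\cR_2.
\]
With $\cD=\delta\partial_\chi$ and $\cD_\mu=\cD+\frac45\mu\,\delta/\chi$, we have
\begin{equation}\label{Dmu}
D(y^\mu g)=\lambda y^{\mu+1/4}\cD_\mu g.
\end{equation}
In particular $D^2f=\lambda^2y\,\cT Y^{(2)}$, where
\begin{equation}\label{T}
\cT=\cD_{3/4}\cD_{1/2}=\cD^2+\frac\delta\chi\Bigl(\cD-\frac4{25}\frac\delta\chi\Bigr).
\end{equation}
Multiplying $\Gamma=y^{1/2}(F'(U_0)-X')V+yQ(V)+mD^2f+y^{3/2}\cR_1$ by $y^{-1}A$, we arrive at
\begin{equation}\label{main}
V+\beta\,\cT Y^{(2)}+AQ(V)=E,\qquad E=A\bigl(y^{-1}\Gamma-y^{1/2}\cR_1\bigr),
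\end{equation}
where $\beta=\lambda^2Am$. By~\eqref{A}, $|\beta^{(2)}|=1$ at $(\rho,t)=(0,0)$.

For small $\ell>0$ and $0<\ve<\ell$, we use from now on the norms defined by
\[
d=\ell-\ve-|\chi-\ell|-|t|^5,\qquad\Omega=\{d>0\}.
\]
On $\Omega$ we have $d\le\ell$, $d\le|\chi|\le2\ell$, and $|t|^5\le|\chi|$. Along the segment from $(\chi,t)$ to $(\ell,t)$, the weight $d$ increases at unit rate. We always take $R\le2$. By Lemma~\ref{lem:rough}, $\|V\|_{R,k}$ is finite for each $\ve>0$. Our aim is to bound it uniformly in $\ve$ for some $R>1$. By~\eqref{Nagumo},
\begin{equation}\label{Dnorm}
\|\cD_\mu g\|_{R,k}\le R(e+\mu/k)\|g\|_{R,k}\qquad(\mu\ge0).
\end{equation}
We first estimate $E^\sharp=(2\ell/\chi)^{1/10}E$, whose norm dominates that of $E$.

\begin{lemma}\label{lem:E}
For each $M\ge1$ there are $\ell_M,C_M>0$, and for each $\ell\le\ell_M$ there is $C_\ell$, all independent of $\ve,R,k,N$, such that
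\begin{align*}
\|E^\sharp\|_{R,k}^{(N)}&\le C_M\ell^{1/5}\bigl(1+\|V\|_{R,k}^{(N)}\bigr)+C_\ell/k&&\mbox{if }\ \|V\|_{R,k}^{(N-1)}\le M,\\
\|E^\sharp\|_{R,1}&\le C_M\ell^{1/5}\bigl(1+\|V\|_{R,1}\bigr)+C_\ell&&\mbox{if }\ \|V\|_{R/3,1}\le M.
\end{align*}
\end{lemma}

\begin{proof}[{\bf Proof}]
We begin with $\cR_1$ and $\cR_2$. Suppose that $\|V\|\le M$ for $\|\cdot\|=\|\cdot\|_{R,k}$, and write $O(y^\mu)$ for $y^\mu$ times a series of norm at most $C_M$. By \eqref{Dmu} and~\eqref{Dnorm},
\[
\|y^{-1/2-j/4}D^jU\|\le C^jj!\,\|Y\|\qquad(j\ge1).
\]
For small $\ell$ the sums in~\eqref{uwq} therefore converge geometrically. We find that $w$ and $DH$ are $O(y^{3/4})$, that $D^2f=O(y)$, and that
\[
q-Hf=-\tfrac16\bar H^3D^2f+O(y^{3/2}),\qquad v-f=-\tfrac12\bar H^2D^2f+O(y^{3/2}).
\]
The first component of $G-F(U)+X'U$ is $q-Hf$. The second one is
\[
(f-X')(v-f)+\tfrac12(v-f)^2-\tfrac12w^2\bigl(1+(DH)^2\bigr),
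\]
where $f-X'=-\bar c+O(y^{1/2})$. Hence $\|\cR_1\|+\|\cR_2\|\le C_M$.

Up to order $N$, the series $\cR_i$ involve only $V_n$ with $n<N$. So the first hypothesis gives $\|\cR_i\|_{R,k}^{(N)}\le C_M$. Under the second hypothesis we repeat the argument with the norm
\[
3\|\cdot\|_{R/3,1}+\bigl(1+\|V\|_{R,1}\bigr)^{-1}\|\cdot\|_{R,1}.
\]
This norm is submultiplicative by~\eqref{tame}, it satisfies~\eqref{Dnorm} with $k=1$, and its value on $V$ is at most $3M+1$. We obtain $\|\cR_i\|_{R,1}\le C_M(1+\|V\|_{R,1})$. In both cases $\cR_1$ enters $E^\sharp$ with a factor bounded by $C\ell^{2/5}$.

We turn to $\Gamma$. With $Z=V+y^{1/2}\cR_2$, equation~\eqref{G} gives, for $n\ge1$,
\[
\Gamma_n(\chi,t)=\Gamma_n(\ell,t)-\lambda^{-1}\int_\ell^\chi y'^{\,1/4}\,\partial_tZ_n(\chi',t)\,{\rm d}\chi'.
\]
In $E^\sharp$ this is multiplied by a factor bounded by $C\ell^{1/10}|\chi|^{-9/10}$. By Lemma~\ref{lem:rough} and the inequality $|\chi|^{-9/10}d^n\le\ell^{n-9/10}$, the first term contributes at most $C_\ell\sum_{n\ge1}2^{-n}n!/(k)_n\le C_\ell/k$.

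For the integral, note that on the disc of radius $d/(80(n+1)|\chi|^{4/5})$ in the variable $t$ we have $|t|\le2|\chi|^{1/5}$, so that the weight drops by at most $d/(n+1)$. Cauchy's inequality gives
\[
|y^{1/4}\partial_tZ_n|\le C(n+1)|\chi|\,d^{-n-1}|Z_n|_n.
\]
At the point $\chi'$ of the segment at distance $\tau$ from $\chi$, the weight is $d+\tau$, and $|\chi'|$ is bounded both by $2\ell$ and by $|\chi|(d+\tau)/d$. We combine these two bounds with exponents $1/10$ and $9/10$. The integral is then at most
\[
C(n+1)\ell^{1/10}\Bigl(\frac{|\chi|}d\Bigr)^{9/10}|Z_n|_n\int_0^\infty(d+\tau)^{-n-1/10}\,{\rm d}\tau
\le C\ell^{1/10}|\chi|^{9/10}d^{-n}|Z_n|_n.
\]
Its contribution to $|E_n^\sharp|_n$ is at most $C\ell^{1/5}|Z_n|_n$, and the lemma follows.
\end{proof}

Equation~\eqref{main} will be read in two directions. First we solve for $V$ in terms of $\cD^2V$, which works for $R<1/e$.

\begin{lemma}\label{lem:forward}
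There are $\ell_1$ and $M$ such that $\|V\|_{0.35,1}\le M$ whenever $0<\ve<\ell\le\ell_1$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We take $R=0.36$, so that $(eR)^2<0.96$. By~\eqref{Dnorm}, the operator $\beta^{(2)}\cT$ has norm at most $0.97$ for all small $\ell$ and large $k$. Since $Y_0$ is bounded and independent of $\delta$, we also have $\|\cT Y_0^{(2)}\|_{R,k}\le C/k$. Put $\nu_N=\|V\|_{R,k}^{(N)}$. We estimate $V^{(2)}$ from the second component of~\eqref{main} and then $V^{(1)}$ from the first. By Lemma~\ref{lem:E},
\[
\nu_N\le C_0\bigl(\nu_{N-1}^2+\ell^{1/5}(1+\nu_N)+C_\ell/k\bigr)\qquad\mbox{if}\quad\nu_{N-1}\le1,
\]
with $C_0\ge1$ independent of $\ell,\ve,k,N$. We fix $\ell=\ell_1$ small and then $k$ large. Since $\nu_0=0$, induction gives $\nu_N\le1/(4C_0)$ for all $N$ and $\ve$. To conclude, we note that $(k)_n\le C_k(36/35)^nn!$ and that $d$ is nondecreasing in $\ell$.
\end{proof}

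Next we solve for $\cD^2V$ in terms of $V$, which works for $R>1$. By~\eqref{tame} this requires control of the nonlinear terms only at the radius $R/3$. The two readings fit together because $e<3$.

\begin{lemma}\label{lem:backward}
For some $\ell\le\ell_1$, the norms $\|V\|_{1.05,1}$ and $\|E^\sharp\|_{1.05,1}$ are bounded uniformly in $\ve$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We take $R=1.05$ and $n_0\ge3$, and write
\[
\|g\|=\|g\|_{R,1},\qquad\mu_n(g)=\frac{R^n}{n!}|g_n|_n,\qquad[g]=\sum_{n\ge n_0}\mu_n(g).
\]
We denote by $o(1)$ quantities which tend to zero as $n_0\to\infty$ and $\ell\to0$, uniformly in $\ve$. Constants $C_*$ may depend on $n_0$ and $\ell$ but not on $\ve$. Lemma~\ref{lem:forward} says that $\sum_j3^{-j}\mu_j(V)\le M$. In particular $\|V\|\le[V]+C_*$.

Since $V_0=0$,
\[
[Q(V)]\le CM\|V\|\sup_{n\ge n_0}\ \max_{1\le j\le n/2}3^j\binom nj^{-1}=o(1)\|V\|.
\]
Indeed, $\binom nj\ge\max\{n,\binom{2j}j\}$ in this range, and $3^j/\binom{2j}j\to0$. By~\eqref{T} and the inequality $\mu_n(\delta g/\chi)\le Rn^{-1}\mu_{n-1}(g)$, we also have $[\cT Y^{(2)}-\cD^2V^{(2)}]\le o(1)\|V\|$. Hence~\eqref{main} and the second estimate of Lemma~\ref{lem:E} give
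\begin{equation}\label{tail}
[V+\beta\,\cD^2V^{(2)}]\le o(1)\|V\|+C_*.
\end{equation}
As $|\beta^{(2)}|=1+o(1)$ on $\Omega$, the second component yields
\begin{equation}\label{tail2}
[\cD^2V^{(2)}]\le[V^{(2)}]+o(1)\|V\|+C_*.
\end{equation}

We now apply Taylor's formula at $\chi=\ell$ to $\varphi=V_n^{(2)}$:
\[
|\varphi(\chi,t)|\le|\varphi(\ell,t)|+\ell|\partial_\chi\varphi(\ell,t)|+|\partial_\chi^2\varphi|_{n+2}\int_0^\infty\frac{\tau\,{\rm d}\tau}{(d+\tau)^{n+2}}.
\]
The integral equals $d^{-n}/(n(n+1))$. By Lemma~\ref{lem:rough} and Cauchy's inequality on $|\chi-\ell|\le\ell/2$, the first two terms are at most $C_*n!(2\ell)^{-n}$. Therefore
\[
\mu_n(V^{(2)})\le\frac{n+2}{nR^2}\,\mu_{n+2}(\cD^2V^{(2)})+C_*(R/2)^n.
\]
Summing over $n\ge n_0$ and using~\eqref{tail2}, we obtain
\[
[V^{(2)}]\le R^{-2}[V^{(2)}]+o(1)\|V\|+C_*.
\]
All these quantities are finite by Lemma~\ref{lem:rough}, and $R>1$. So $[V^{(2)}]\le o(1)\|V\|+C_*$. The same bound follows for $[\cD^2V^{(2)}]$ from~\eqref{tail2}, and for $[V^{(1)}]$ from~\eqref{tail}. Thus $\|V\|\le o(1)\|V\|+C_*$. We fix $n_0$ large and $\ell$ small to bound $\|V\|$, and Lemma~\ref{lem:E} then bounds $\|E^\sharp\|$.
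\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:div}}]
We let $\ve\to0$ in Lemma~\ref{lem:backward} and restrict to $t=0$. On the interval $0<\chi<\ell$ the weight is now $d=\chi$, so that
\begin{equation}\label{upper}
\chi^n|V_n|\le C\,n!\,(1.05)^{-n}\qquad(0<\chi<\ell,\ n\ge1).
\end{equation}
In each sector $|\arg\chi|\le\theta<\pi/2$ the weight is comparable to $|\chi|$ near the origin. The bound on $E^\sharp$ thus shows that $y^{5n/4}E_n\to0$ as $\chi\to0$ in such sectors, for each $n$. The equation of order $n$ in~\eqref{main} is
\[
V_n+Am\,y^{-1}\partial_y^2\bigl(y^{1/2}Y_{n-2}^{(2)}\bigr)+A\,(Q(V))_n=E_n,\qquad Y_{-1}=0.
\]
We pass to the limit by induction on $n$, using~\eqref{A}. Asymptotic relations valid in all these sectors may be differentiated, by Cauchy's inequality. We find that $y^{5n/4}Y_n\to0$ for odd $n$, and that
\[
y^{5j/2}Y_{2j}\to\alpha\kappa^j\gamma_j(\bar c,1)^{\rm T},
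\]
where $\gamma_0=1$ and
\[
\gamma_j=-\frac{25(j-1)^2-1}4\,\gamma_{j-1}-\frac12\sum_{i=1}^{j-1}\gamma_i\gamma_{j-i}.
\]
This is the recursion for the formal solution to the first Painlev\'e equation; see N.~Joshi and A.~V.~Kitaev~\cite{JK}. We need only a crude lower bound. We have $\gamma_1=1/4$, and by induction all terms on the right-hand side have the sign $(-1)^{j-1}$ for $j\ge2$. Hence $|\gamma_j|\ge\frac14(25(j-1)^2-1)|\gamma_{j-1}|$, and so $|\gamma_j|\ge c_1(25/4)^j((j-1)!)^2$ with $c_1>0$. Since $\chi^2=\frac{16}{25}|\kappa|^{-1}y^{5/2}$, we get
\[
\lim_{\chi\to+0}\chi^{2j}|V_{2j}^{(2)}|=|\alpha|\Bigl(\frac{16}{25}\Bigr)^j|\gamma_j|\ge c_1|\alpha|\,4^j((j-1)!)^2\ge c_1|\alpha|\frac{(2j)!}{j^2}.
\]
For large $j$ this contradicts~\eqref{upper}.
\end{proof}

%------------------------------------------------------------------------------
\section{Exponential accuracy}

Although the series diverges, its partial sums are very accurate when their length is adapted to $\delta$. In this section the initial values of $\eta$ and $\phi$ are real analytic, periodic with a common period, and independent of $\delta$, and the initial depth is positive. Integrals in $x$ are taken over one period.

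\begin{theorem}\label{th:exp}
Let $[0,T]\subset I$ and $L>0$. There exists a constant $M$ with the following property. If $N\ge1$, $0<\delta\le1/(MN)$, and $(\eta^\delta,\Phi^\delta)$ is a smooth periodic solution to~\eqref{WW} on $[0,T]$ with these initial data and with $0<1+\eta^\delta\le L$, then
\[
\sup_{0\le t\le T}\Bigl\|\eta^\delta(t)-\sum_{n=0}^N\delta^n\eta_n(t)\Bigr\|_{L^2}\le(MN\delta)^{N+1}.
\]
In particular, if $\delta\le1/(eM)$ and $N$ is the integer part of $1/(eM\delta)$, the error is at most $\exp(-1/(eM\delta))$.
\end{theorem}

\begin{remark}
The theorem does not assert that the exact solution exists on $[0,T]$. Existence on some interval independent of $\delta$ is classical~\cite{Ovsjannikov,KN79}. On such an interval, and for non-constant data, the bound cannot be improved to $C_\ve(\ve N\delta)^{N+1}$ for every $\ve>0$. Indeed, letting $\delta\to0$ would give $\|\eta_n(t)\|_{L^2}\le C_\ve(\ve n)^n$, which is excluded by Theorem~\ref{th:div}.
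\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{th:exp}}]
We use the relative energy method; see C.~M.~Dafermos~\cite{Dafermos}. Constants are independent of $N$ and $\delta$, and $\delta$ is small because $M$ is large. Let $\tilde U=\sum_{n\le N}\delta^nU_n$, and mark with a tilde the quantities computed from $\tilde U$.

By Theorem~\ref{th:Gevrey} there is $M_1$ such that, for complex $\delta$ with $|\delta|\le1/(M_1N)$, we have $\tilde U-U_0=O(|\delta|)$ in a fixed complex neighborhood of $\R\times[0,T]$, and the sums~\eqref{uwq} converge in a smaller one. The residual
\[
(\varrho_1,\varrho_2)^{\rm T}=\partial_t\cE(\tilde U)+\partial_x\cF(\tilde U)
\]
is bounded and holomorphic there, and vanishes to order $N+1$ at $\delta=0$. By Schwarz's lemma and Cauchy's inequality, the residual and its first derivatives are $O(\omega)$, where $\omega=(M_1N\delta)^{N+1}$. Likewise $\tilde v|_{t=0}-v^{\rm in}=O(\omega)$.

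Let $\tilde\Phi$ be the real part of a primitive of $\tilde f(\cdot,t)$ evaluated at $x+i\delta(z+1)$. It satisfies the first two equations in~\eqref{WW} exactly. We put $\nabla_\delta=(\partial_x,\delta^{-1}\partial_z)$ and
\[
\tilde\bu=\nabla_\delta\tilde\Phi,\qquad
\tilde P=-\partial_t\tilde\Phi-\tfrac12|\tilde\bu|^2-z,\qquad
p=\tilde P|_{z=\tilde\eta},\qquad\Pi=\tilde P-p.
\]
The chain rule gives $\partial_xp=-\varrho_2+\partial_x(\delta\tilde w\varrho_1)=O(\omega)$. For bounded $z$, the matrix $\nabla_\delta\tilde\bu$ is bounded. Since $\tilde\Phi$ and $\tilde P+z$ are even functions of $\delta(z+1)$, we have $\partial_z\Pi=-1+O(\delta^2)$, the function $\Pi$ is bounded in $C^2$, and the coefficients of $\tilde{\mathsf D}=\partial_t+\tilde\bu\cdot\nabla_\delta$ are bounded in $C^1$. On $z=\tilde\eta$ we have $\Pi=0$ and $\tilde{\mathsf D}\Pi=-\varrho_1\partial_z\Pi$. Therefore
\begin{equation}\label{DPi}
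|\tilde{\mathsf D}\Pi|\le C(|z-\tilde\eta|+\omega).
\end{equation}

Let $\bu=\nabla_\delta\Phi^\delta$ and $\bxi=\bu-\tilde\bu$, and define
\[
\mathcal H(t)=\frac12\int\!\!\int_{-1}^{\eta^\delta}|\bxi|^2\,{\rm d}z{\rm d}x-\int\!\!\int_{\tilde\eta}^{\eta^\delta}\Pi\,{\rm d}z{\rm d}x.
\]
The second term, with its sign, is at least $\frac14\|\eta^\delta-\tilde\eta\|_{L^2}^2$. Let $P^\delta$ be the exact pressure, which vanishes on $z=\eta^\delta$. Subtracting the Euler equations for $\bu$ and $\tilde\bu$, we find
\[
(\partial_t+\bu\cdot\nabla_\delta)\bxi=-\bxi\cdot\nabla_\delta\tilde\bu-\nabla_\delta(P^\delta-\Pi)+(\partial_xp,0).
\]
The fields $\bu$ and $\tilde\bu$ are divergence free and tangent to the bottom. When we differentiate the two integrals in $\mathcal H$, each produces the surface term $\int(\Pi\,\bxi)|_{z=\eta^\delta}\cdot(-\partial_x\eta^\delta,\delta^{-1})\,{\rm d}x$, and these terms cancel. By~\eqref{DPi},
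\[
\mathcal H'=\int\!\!\int_{-1}^{\eta^\delta}\bigl(\xi^{(1)}\partial_xp-\bxi\cdot(\bxi\cdot\nabla_\delta\tilde\bu)\bigr)\,{\rm d}z{\rm d}x
-\int\!\!\int_{\tilde\eta}^{\eta^\delta}\tilde{\mathsf D}\Pi\,{\rm d}z{\rm d}x\le C(\mathcal H+\omega^2).
\]

At $t=0$ we have $\tilde\eta=\eta^\delta$. Moreover, $v-f$ is the $x$-derivative of a series with periodic coefficients, so each $f_n(\cdot,0)$ has mean zero and $\tilde\Phi|_{t=0}$ is periodic. Dirichlet's principle, with a competitor independent of $z$, gives
\[
\mathcal H(0)\le\frac12\int H^{\rm in}\bigl|v^{\rm in}-\tilde v|_{t=0}\bigr|^2\,{\rm d}x\le C\omega^2.
\]
By Gronwall's inequality $\|\eta^\delta-\tilde\eta\|_{L^2}\le C\omega$ on $[0,T]$. We absorb $C$ into $M$.
\end{proof}

%------------------------------------------------------------------------------
\end{document}
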